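\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tp}[1]{{}^{t}#1}
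\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\title[Cusp forms as derivatives of scalar-valued forms]{Realizing vector-valued cusp forms on unitary groups as derivatives of scalar-valued forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Differentiating a scalar-valued automorphic form on $\U(V_1\oplus V_2)$ along $\U(V_1)\times\U(V_2)$ produces vector-valued automorphic forms. We prove a converse in all signatures: every tensor product of cusp forms arises in this way once the scalar weight reaches an explicit bound, which can be taken independent of the order of differentiation. For Hermitian cusp forms of degree $n$, the best bound valid for all $V_2$ is exactly $3n$.
\end{abstract}

\maketitle

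\section{Introduction}

One of the few ways to write down a vector-valued automorphic form is to expand a scalar-valued form on a larger group along a subdomain. Cl\'ery and van der Geer developed this method for Siegel modular forms \cite{CvdG}. Browning, \v{C}oupek, Eischen, Frechette, Hong, Lee, and Marcil extended it to unitary groups of every signature \cite{BCE}. Their main theorem says that the output of the method is automorphic. It leaves open which forms are obtained.

This paper addresses that question for cusp forms. It has three aims:
\begin{enumerate}
\item Determine the image of the construction on cusp forms whenever the scalar weight lies in the discrete series, with control of the level (Theorem \ref{thm:high}).
\item Show that all cusp forms are still obtained well below the discrete series (Theorem \ref{thm:low}).
\item Find the exact weight at which this stops for Hermitian modular forms (Theorem \ref{thm:sharp}).
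\end{enumerate}

\subsection{Main results and their relation to earlier work}
Let $V=V_1\oplus V_2$ be an orthogonal sum of Hermitian spaces over an imaginary quadratic field. Let $V_i$ have signature $(m_i,n_i)$ and dimension $d_i$. A point of the symmetric space $\HH$ of $\U(V)$ is a matrix
\[
\tau=\begin{bmatrix}\tau_1&x\\ y&\tau_2\end{bmatrix},
\]
and $x=y=0$ defines the symmetric space $\HH^{(1)}\times\HH^{(2)}$ of $\U(V_1)\times \U(V_2)$. Let $f$ be an automorphic form of weight $\det^k\boxtimes\det^l$, and put $\kappa=k+l$. The Taylor expansion of $f$ in $(x,y)$ splits into components $\dd^{\alpha,\beta}f$ indexed by pairs of partitions. The main theorem of \cite{BCE} treats the case where $\alpha$ or $\beta$ is empty. It shows that, if the lower derivatives in the same variable vanish, then $\dd^{\alpha,\beta}f$ is a sum of tensor products of forms of weights
\[
\rho^{\alpha,\beta}=({\det}^k\otimes\SS^\alpha)\boxtimes({\det}^l\otimes \SS^\beta)\ \text{ on }\U(V_1),\qquad \rho^{\beta,\alpha}\ \text{ on }\U(V_2).
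\]

Write $S^{\alpha,\beta}(V_1)$ and $S^{\beta,\alpha}(V_2)$ for the spaces of cusp forms of these weights and of all levels. Let $b_i$ be the largest number of equal entries in the highest weight of the $\GL_{m_i}$-factor or of the $\GL_{n_i}$-factor of the weight. Thus $1\le b_i\le\max(m_i,n_i)$.

\begin{introtheorem}[Summary of Theorems \ref{thm:high} and \ref{thm:low}]\label{A}
Let $(\alpha,\beta)$ be any pair occurring in the Taylor expansion. Assume one of the following:
\begin{enumerate}
\item $\kappa\ge d_1+d_2$;
\item $V_1$ is indefinite and $\kappa\geq d_i+b_i$ for each indefinite $V_i$.
\end{enumerate}
Then every element of $S^{\alpha,\beta}(V_1)\otimes S^{\beta,\alpha}(V_2)$ is the whole leading Taylor term of a scalar-valued form $f$ of weight $(k,l)$. In case \textup{(1)}, $f$ can be taken to be a cusp form.
\end{introtheorem}

For instance, take $\U(n,n)\times\U(n,n)\subset\U(2n,2n)$. On the large group, Poincar\'e series converge absolutely for $\kappa\ge 8n-1$, and the discrete series begins at $\kappa=4n$. Theorem \ref{A} applies to all $(\alpha,\beta)$ from $\kappa=3n$ on. It applies from $\kappa=2n+1$ on if $\alpha$ and $\beta$ each have $n$ distinct entries.

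If one only wants forms on the first factor, then the condition $\kappa\ge d_1+b_1$ is enough, however large $V_2$ is. For Hermitian modular forms the resulting bound is exact.

\begin{introtheorem}[Summary of Theorem \ref{thm:sharp}]\label{B}
Let $n'\ge 4n-1$. Applied to scalar-valued Hermitian modular forms of degree $n+n'$ and weight $\kappa\geq1$, the construction yields all Hermitian cusp forms of degree $n$, in all the weights $\rho^{\alpha,\beta}$, if and only if $\kappa\ge 3n$.
\end{introtheorem}

The obstruction at $\kappa=3n-1$ is arithmetic. Ikeda lifts are missed because a central $L$-value vanishes.

Most related work concerns the operators themselves. Operators that need no vanishing hypothesis were constructed by Ibukiyama \cite{Ib} and, for $\U(n,n)$, by Takeda \cite{Ta25}. Nakahama \cite{Na} constructs operators in the opposite direction. These extend a form from the subdomain, but the extension is invariant only under the small arithmetic group. We know of no earlier result on the image of the construction of \cite{BCE}.

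Several of our methods are borrowed. Case (1) of Theorem \ref{A} follows the principle of Burger and Sarnak \cite{BS}, which Harris and Li applied to discrete series \cite{HL}. Case (2) rests on a solution of the basis problem (Theorem \ref{thm:basis}). The approach to that problem by doubling is due to B\"ocherer in the Siegel case \cite{Bo}; see also \cite{BKS}, and \cite{Li} for theta lifts in the range of absolute convergence. Our use of highly ramified twists is modelled on the stability of local factors \cite{RS}.

\begin{remark}
The boundary case $\kappa=d_1+d_2$ of Theorem \ref{A}(1) uses weak base change for non-cohomological representations. It therefore depends on the weighted fundamental lemma, whose remaining cases are proved in the recent preprint \cite{HD}. This input is used only in the second half of the proof of Lemma \ref{lem:gap}.

We do not determine the least admissible $\kappa$ for each individual pair $(V_1,V_2)$. Nor do we claim that the bound $d_1+\max(m_1,n_1)$ is optimal when $V_1$ is not split.
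\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:setup} fixes notation, states the general results, and recalls what we need about theta series. Section \ref{sec:example} treats Hermitian modular forms and deduces Theorem \ref{B}. Section \ref{sec:proofs} contains the proofs of the results stated in Section \ref{sec:setup}.

\section{Automorphic forms, differential operators, and theta series}\label{sec:setup}

\subsection{Complex automorphic forms}\label{ss:forms}
Let $K\subset\CC$ be an imaginary quadratic field with quadratic character $\epsilon$. Let $V$ be a nondegenerate Hermitian space over $K$ of signature $(m,n)$ and dimension $d$, and let $\U=\U(V)$. An element $\gamma=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ of $\U(\RR)=\U(m,n)$ acts on $\HH=\{\tau\in\Mat_{m\times n}(\CC):1-\tau^*\tau>0\}$ by $\gamma\tau=(A\tau+B)(C\tau+D)^{-1}$. For a representation $\rho$ of $\GL_m(\CC)\times\GL_n(\CC)$, put
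\[
\lambda_\gamma(\tau)=\overline B\,\tp{\tau}+\overline A,\qquad \mu_\gamma(\tau)=C\tau+D,\qquad (f\|\gamma)(\tau)=\rho(\lambda_\gamma(\tau),\mu_\gamma(\tau))^{-1}f(\gamma\tau),
\]
and $\tilde f(\gamma)=(f\|\gamma)(0)$. An \emph{automorphic form} of weight $\rho$ is a holomorphic function $f$ fixed by a congruence subgroup, with $\tilde f$ of moderate growth. It is a \emph{cusp form} if $\tilde f$ is cuspidal, and then $\tilde f$ is bounded. If $V$ is definite, every form is a cusp form.

Fix integers $k,l$ with $\kappa=k+l\geq1$. For partitions of lengths $\ell(\alpha)\le m$ and $\ell(\beta)\le n$, define $\rho^{\alpha,\beta}$ as in the introduction, $\SS^\alpha$ being the Schur functor. Let $M^{\alpha,\beta}(\Gamma)\supset S^{\alpha,\beta}(\Gamma)$ be the spaces of forms and cusp forms of this weight and level $\Gamma$. Let $M^{\alpha,\beta}(V)\supset S^{\alpha,\beta}(V)$ be their unions over $\Gamma$. The unions depend on $(k,l)$ only through $\kappa$, since small congruence subgroups lie in $\SU(V)$, where $\det\lambda_\gamma=\det\mu_\gamma$. A \emph{scalar-valued form} will mean an element of $M^{\emptyset,\emptyset}(V)$.

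Suppose that $\kappa\ge d$. The components of $\tilde f$, for a nonzero square-integrable form $f$ of weight $\rho^{\alpha,\beta}$, then generate a holomorphic discrete series representation $\pi^{\alpha,\beta}$. Hence $f$ is a cusp form \cite{Wa}. The infinitesimal character of $\pi^{\alpha,\beta}$ consists of the $d$ distinct numbers
\begin{equation}\label{eq:inf}
k+\alpha_i-i+\tfrac{m-n+1}2\quad(1\le i\le m),\qquad -l-\beta_j+j+\tfrac{m-n-1}2\quad(1\le j\le n).
\end{equation}
Let $b(V;\alpha,\beta)$ be the largest number of equal entries in $(\alpha_1,\dots,\alpha_m)$ or in $(\beta_1,\dots,\beta_n)$, zeros included. The first group in \eqref{eq:inf} exceeds the second by at least $\kappa-d+1$. So for $\kappa>d$, the longest string $c,c+1,c+2,\dots$ in \eqref{eq:inf} has length $b(V;\alpha,\beta)$.

\subsection{The construction and its image}
Let $V=V_1\oplus V_2$ be indefinite, and put $\U_i=\U(V_i)$. We use the coordinates of the introduction, so $x\in\Mat_{m_1\times n_2}(\CC)$ and $y\in\Mat_{m_2\times n_1}(\CC)$. Let pairs of matrices act on polynomials by $P(x)\mapsto P(\tp{A}xB)$, and likewise in $y$. Cauchy's formula identifies the space of polynomials in $(x,y)$ with
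\[
\bigoplus_{\alpha,\beta}\bigl(\SS^\alpha\CC^{m_1}\otimes\SS^\beta\CC^{n_1}\bigr)\otimes\bigl(\SS^\beta\CC^{m_2}\otimes\SS^\alpha\CC^{n_2}\bigr).
\]
The sum runs over the \emph{allowed} pairs, those with $\ell(\alpha)\le\min(m_1,n_2)$ and $\ell(\beta)\le\min(n_1,m_2)$. The summand has bidegree $(|\alpha|,|\beta|)$. For $f$ holomorphic on $\HH$, let $\dd^{\alpha,\beta}f$ be the corresponding component of its Taylor series in $(x,y)$. It is a function on $\HH^{(1)}\times\HH^{(2)}$. Up to constants, $\dd^{\alpha,\emptyset}$ and $\dd^{\emptyset,\beta}$ are the operators of \cite{BCE}.

We say that $f$ has \emph{leading term $F$ of type $(\alpha,\beta)$} if $\dd^{\alpha,\beta}f=F$ and $\dd^{\alpha',\beta'}f=0$ for all other pairs with $|\alpha'|+|\beta'|\le|\alpha|+|\beta|$. We first record an elementary sharpening of the theorem of \cite{BCE}.

\begin{proposition}\label{prop:forward}
Let $f$ be a scalar-valued form fixed by $\Gamma_1\times\Gamma_2$, where $\Gamma_i\subset \U_i(\QQ)$ is a congruence subgroup. Suppose that its Taylor terms of bidegree $(|\alpha|-j,|\beta|-j)$ vanish for $1\le j\le\min(|\alpha|,|\beta|)$. Then
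\[
\dd^{\alpha,\beta}f\in M^{\alpha,\beta}(\Gamma_1)\otimes M^{\beta,\alpha}(\Gamma_2).
\]
In particular, no vanishing is required when $\alpha$ or $\beta$ is empty. If moreover $f$ is a cusp form and $\kappa\ge\max(d_1,d_2)$, then $\dd^{\alpha,\beta}f\in S^{\alpha,\beta}(\Gamma_1)\otimes S^{\beta,\alpha}(\Gamma_2)$.
\end{proposition}

Given $\Gamma_1$ and $\Gamma_2$, choose $\Gamma_i$-stable lattices $L_i\subset V_i$ and an integer $M$ such that $\Gamma_i$ contains the principal congruence subgroup of level $M$ for $L_i$. For a multiple $N$ of $M$, let $\Gamma(N)\subset \U(\QQ)$ be the principal congruence subgroup for $L_1\oplus L_2$, and put
\[
\Gamma[N]=(\Gamma_1\times\Gamma_2)\,\Gamma(N).
\]

\begin{theorem}\label{thm:high}
Let $\kappa\ge d_1+d_2$ and let $(\alpha,\beta)$ be allowed. For every sufficiently large multiple $N$ of $M$, the leading terms of type $(\alpha,\beta)$ of scalar-valued cusp forms of level $\Gamma[N]$ are exactly the elements of $S^{\alpha,\beta}(\Gamma_1)\otimes S^{\beta,\alpha}(\Gamma_2)$.
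\end{theorem}

\begin{theorem}\label{thm:low}
Let $(\alpha,\beta)$ be allowed, let $V_1$ be indefinite, and let $\kappa\ge d_1+b(V_1;\alpha,\beta)$.
\begin{enumerate}
\item There is a nonzero $g_2\in M^{\beta,\alpha}(V_2)$ such that $g_1\otimes g_2$ is the leading term of a scalar-valued form for every $g_1\in S^{\alpha,\beta}(V_1)$.
\item If $V_2$ is definite or $\kappa\ge d_2+b(V_2;\beta,\alpha)$, then every element of $S^{\alpha,\beta}(V_1)\otimes S^{\beta,\alpha}(V_2)$ is the leading term of a scalar-valued form.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:high} can fail for $\kappa=d_1+d_2-1$. Take $V=\langle1\rangle\oplus\langle-q\rangle$ with $q$ an inert prime, $L_i=\mathcal O_K$, and $\Gamma_i=1$. For $N\geq3$ prime to $q$, a nonzero form of weight one and level $\Gamma[N]$ would give, by the Jacquet--Langlands correspondence, a weight one newform that is special at $q$. By the theorem of Deligne and Serre there is none.
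\end{remark}

\begin{remark}
The converse does not extend to all non-cuspidal forms, however large $\kappa$ is. Let $f$ be a Hermitian modular form of degree $2$ and level $N$. Let $A\in\SL_2(\ZZ)$ be congruent to $\diag(t^{-1},t)$ modulo $N$. The element $(A,A^{-1})$ of $\U_1\times\U_2$ is congruent to $\diag(A,\tp{A}^{-1})$, so it preserves the constant term of $f$. Hence a product of two Eisenstein series with nonzero constant terms and different nebentypus characters is never the restriction of such an $f$.
\end{remark}

\subsection{Theta series}\label{ss:theta}
Fix a positive definite Hermitian space $W$ of dimension $\kappa$. Let $\omega$ be the Weil representation of $\U(\AA)\times\U(W)(\AA)$ on the Schwartz space $\Sch=\Sch_\infty\otimes\Sch_{\mathrm{fin}}$. Let $\theta$ be the theta distribution, which is invariant under rational points. The splitting over $\U(\AA)$ depends on a unitary Hecke character $\chi$ of $K$ with $\chi|_{\AA^\times}=\epsilon^\kappa$; see \cite{HKS}. We take $\chi_\infty(z)=(z/|z|)^{k-l}$. For $V=V_1\oplus V_2$, both $\omega$ and $\theta$ are the tensor products of the corresponding objects for $V_1$ and $V_2$.

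We recall the Fock model \cite{KV}, with the additive character and the splitting over $\U(W)$ suitably normalized. The space $\Sch_\infty$ consists of entire functions of $(u,v)\in\Mat_{m\times\kappa}(\CC)\times\Mat_{n\times\kappa}(\CC)$. An element $h\in\U(W)(\RR)=\U(\kappa)$ acts by $\phi(u,v)\mapsto\phi(uh,v\,\tp{h}^{-1})$. For $\tau\in\HH$, put
\[
e_\tau(u,v)=\exp\tr(\tp{u}\,\tau v).
\]
For each polynomial $P$, the map $\tau\mapsto Pe_\tau\in\Sch_\infty$ is holomorphic.

Let $E=\CC^\kappa$ and $E_{\alpha,\beta}=\SS^\alpha E\otimes\SS^\beta E^\vee$, so that $E_{\beta,\alpha}$ is dual to $E_{\alpha,\beta}$. Let $E^0_{\alpha,\beta}$ be the subspace of traceless tensors. If $\ell(\alpha)+\ell(\beta)\le\kappa$, it is the irreducible representation of $\U(\kappa)$ of highest weight $(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)$. By Weyl's decomposition of mixed tensors,
\begin{equation}\label{eq:once}
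E^0_{\alpha,\beta}\ \text{ occurs exactly once in }\bigoplus_{|\alpha'|+|\beta'|\le|\alpha|+|\beta|}E_{\alpha',\beta'}.
\end{equation}
For $w\in E_{\alpha,\beta}$, define a polynomial with values in $\SS^\alpha\CC^m\otimes\SS^\beta\CC^n$ by
\[
P_w(u,v)=\bigl(\SS^\alpha(u)\otimes\SS^\beta(v)\bigr)w .
\]
Then $\omega(h)P_w=P_{hw}$. For $w\in E^0_{\alpha,\beta}$ the polynomial $P_w$ is pluriharmonic, and
\begin{equation}\label{eq:fock}
\omega(\gamma)(P_we_\tau)=\rho^{\alpha,\beta}(\lambda_\gamma(\tau),\mu_\gamma(\tau))^{-1}P_we_{\gamma\tau},\qquad\gamma\in\U(\RR).
\end{equation}
If also $w\ne0$, then $P_w\neq0$, and for $\kappa\ge d$ its components generate a copy of $\pi^{\alpha,\beta}$.

A \emph{theta functional} is a functional $\vartheta=\theta(\,\cdot\otimes\phi_{\mathrm{fin}})$ on $\Sch_\infty$. Let $\Theta^{\alpha,\beta}_W(V)$ be the span of the functions $\tau\mapsto\vartheta(P_we_\tau)$, with $w\in E^0_{\alpha,\beta}$ and $\vartheta$ a theta functional. By \eqref{eq:fock}, it is a $\U(\QQ)$-stable subspace of $M^{\alpha,\beta}(V)$. Theta functionals separate the points of $\Sch_\infty$, as one sees in a Schr\"odinger model by summing over cosets of sparser and sparser lattices. So $\Theta^{\alpha,\beta}_W(V)\ne0$ when $\ell(\alpha)+\ell(\beta)\le\kappa$.

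\begin{theorem}\label{thm:basis}
Let $V$ be indefinite and $\kappa\ge d+b(V;\alpha,\beta)$. Then $S^{\alpha,\beta}(V)\subset\Theta_W^{\alpha,\beta}(V)$ for every positive definite $W$ of dimension $\kappa$.
\end{theorem}

\subsection{The doubling formula}\label{ss:doubling}
Assume $\kappa\ge d$ and put $s_0=(\kappa-d)/2$. Write $[\U]=\U(\QQ)\backslash\U(\AA)$. Let $\pi$ be a cuspidal automorphic representation of $\U(\AA)$ and let $\varphi\in\pi$. For factorizable $\phi,\phi'\in\Sch$ with polynomial archimedean components, put
\begin{equation}\label{eq:T}
(T_{\phi,\phi'}\varphi)(\gamma)=\int_{[\U(W)]}\theta(\omega(\gamma,h)\phi)\int_{[\U]}\overline{\theta(\omega(\gamma',h)\phi')}\,\varphi(\gamma')\,d\gamma'\,dh .
\end{equation}
The Siegel--Weil formula for anisotropic $W$ (Weil for $\kappa>2d$, Ichino \cite{Ic04,Ic07} for $d\le\kappa\le2d$) identifies the integral over $h$ with the value at $s_0$ of a Siegel Eisenstein series on $\U(V\oplus-V)$, which is holomorphic there. The doubling method \cite{GPSR,Li} evaluates the remaining integral. Only the open orbit contributes, because the stabilizer of any other orbit contains a unipotent radical of the second copy of $\U$. The result is
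\begin{equation}\label{eq:doubling}
T_{\phi,\phi'}\varphi=c\left[\frac{L^\Sigma(s+\frac12,\pi\times\chi^{-1})}{\prod_{j=1}^dL^\Sigma(2s+j,\epsilon^{\kappa+d+j})}\prod_{p\in\Sigma}Z_p(s)\,\varphi\right]_{s=s_0}.
\end{equation}
Here $c\ne0$, the bracket is holomorphic at $s_0$, and $\Sigma$ is a finite set of places, containing $\infty$, outside which all data are unramified. The operator $Z_p(s)$ is the meromorphic continuation of
\[
Z_p(s)=\int_{\U(\QQ_p)}\langle\phi_p,\omega(\gamma)\phi'_p\rangle\,\Delta_p(\gamma)^{s-s_0}\,\pi_p(\gamma)\,d\gamma,
\]
where $\Delta_p$ is the bounded positive function given by the Iwasawa decomposition of the doubled group. The denominator in \eqref{eq:doubling} is finite and nonzero at $s_0$.

The scalar factor in the integrand is $O(\Delta_p^{\re s+d/2})$. If $\Xi$ is Harish-Chandra's function, then $\Xi\,\Delta_p^{s+d/2}$ is integrable for $s>-\frac12$; see \cite{Ya14}. Consequently,
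\begin{equation}\label{eq:conv}
\text{$Z_p(s)$ converges for $\re s>t-\tfrac12$ if the coefficients of $\pi_p$ are $O(\Xi\Delta_p^{-t})$.}
\end{equation}
This applies with $t=0$ to tempered representations. It also applies to constituents of principal series whose real exponents are at most $t$ in absolute value.

\section{Example: Hermitian modular forms and Ikeda lifts}\label{sec:example}

In this section $V_1$ and $V_2$ are split, of dimensions $2n$ and $2n'$. A Cayley transform, compatible with the blocks, identifies our forms with Hermitian modular forms on the upper half-spaces $\HH_n$, $\HH_{n'}$, and $\HH_{n+n'}$. It respects leading terms. Proposition \ref{prop:forward} holds in these coordinates too, with the same proof.

Let $R^{\alpha,\beta}\subset M^{\alpha,\beta}(V_1)$ be the smallest subspace such that all leading terms of type $(\alpha,\beta)$ lie in $R^{\alpha,\beta}\otimes M^{\beta,\alpha}(V_2)$. It is the space of forms of degree $n$ that the construction yields.

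\begin{theorem}\label{thm:sharp}
If $\kappa\ge3n$ and $n'\ge n$, then $S^{\alpha,\beta}(V_1)\subset R^{\alpha,\beta}$ for all $\alpha,\beta$ of length at most $n$. If $1\le\kappa<3n$ and $n'\ge n+\kappa$, this fails for $\alpha=(a^n)$ and $\beta=\emptyset$, for infinitely many $a$.
\end{theorem}

Write $\ee(z)=\exp(2\pi iz)$. Let $\Theta^a_\kappa$ be the sum of the spaces $\Theta_W^{(a^n),\emptyset}(V_1)$ over all $W$ of dimension $\kappa$. In the Schr\"odinger model, it is the span of the classical series
\[
\sum_{X\in\Mat_{\kappa\times n}(K)}\phi(X)P(X)\,\ee(\tr X^*T_0X\tau_1).
\]
Here $T_0$ is positive definite of size $\kappa$, the function $\phi$ is supported on a lattice and periodic under a lattice, and $P$ is a holomorphic polynomial with $P(XA)=\det(A)^aP(X)$. These series are scalar-valued of weight $\kappa+a$.

\begin{lemma}\label{lem:singular}
If $n'\ge n+\kappa$ and $\alpha=(a^n)$, then $\dd^{\alpha,\emptyset}f\in\Theta^a_\kappa\otimes M^{\emptyset,\alpha}(V_2)$ for every scalar-valued form $f$. In particular, $R^{\alpha,\emptyset}\subset\Theta^a_\kappa$.
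\end{lemma}

\begin{proof}
Write $f=\sum c(T)\ee(\tr T\tau)$. By the theory of singular forms \cite{Re,Sh}, $c(T)=0$ if $T$ has rank greater than $\kappa$. Fix $T_0>0$ of size $\kappa$. A matrix $T$ of rank $\kappa$ with lower right block $T_0$ is uniquely of the form $Y^*T_0Y$ with $Y=(X,X',1_\kappa)$, where $X$ has $n$ columns and $X'$ has $n'-\kappa$. Put $\phi(X,X')=c(Y^*T_0Y)$. This function is supported on a lattice. It is periodic because $c(A^*TA)=c(T)$ for unipotent $A$ in a congruence subgroup.

Let $x'$ and $X''$ consist of the first $n$ columns of $x$ and $X'$. There is a nonzero linear form $\mathsf p$ on the weight space with $\mathsf p(\dd^{\alpha,\emptyset}f)=\det(\partial/\partial x')^af|_{x=y=0}$. Set $\tau_2=\diag(i1,\tau_0)$ with $\tau_0\in\HH_\kappa$. The $T_0$-th Fourier coefficient of $\mathsf p(\dd^{\alpha,\emptyset}f)$ in $\tau_0$ is
\[
(2\pi i)^{an}\sum_{X'}e^{-2\pi\tr X'^*T_0X'}\sum_X\phi(X,X')\det(X''^*T_0X)^a\,\ee(\tr X^*T_0X\tau_1).
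\]
The inner sums span a finite-dimensional subspace of $\Theta^a_\kappa$. So this coefficient lies in $\Theta^a_\kappa$.

Let $\Lambda$ be a linear form on $M^{\alpha,\emptyset}(V_1)$ that kills $\Theta^a_\kappa$, and put $g_f=(\Lambda\otimes1)\dd^{\alpha,\emptyset}f$. We must show that $g_f=0$. Let $\mathcal F$ be the space of functions $\tau_0\mapsto\mathsf p(g_f(\diag(i1,\tau_0)))$, as $f$ runs over the forms of all levels. Their nondegenerate Fourier coefficients vanish, so $\det(\partial/\partial\tau_0)$ kills $\mathcal F$. Since $n'\ge n+\kappa$, the form $\mathsf p$ does not involve the last $\kappa$ coordinates. Hence $\mathcal F$ is stable under the weight $(k,l)$ action of $\U(\kappa,\kappa)(\QQ)$. By real approximation, its closure under locally uniform convergence is stable under $\U(\kappa,\kappa)(\RR)$.

Suppose $\mathcal F\ne0$. The closure then contains a function that is nonzero at $i1$. Averaging it over the rotations of the bounded model shows that the closure contains $\det(\tau_0+i1)^{-\kappa}$. But Cayley's identity gives
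\[
\det(\partial/\partial\tau_0)\det(\tau_0+i1)^{-\kappa}=(-1)^\kappa\kappa!\,\det(\tau_0+i1)^{-\kappa-1}\ne0 .
\]
So $\mathcal F=0$. Replacing $f$ by its translates under $\U_2(\QQ)$ and using density, we get $\mathsf p((g_f\|\gamma)(i1))=0$ for all $\gamma\in\U_2(\RR)$. The weight is irreducible, so $g_f=0$.
\end{proof}

We next recall Ikeda's lift \cite{Ik}. Let $f_0$ be an elliptic newform of weight $2n+a$, with $a\ge0$, without complex multiplication. For odd $n$ we take it of level one. For even $n$ we take it of level $|\mathrm{disc}\,K|$ and character $\epsilon$. Such forms exist for infinitely many $a$, and they are tempered principal series at every prime. Put $2k_0=3n-1+a$.

The lift $I$ of $f_0$ is a nonzero Hermitian cusp form of degree $n$, full level, and weight $(k_0,k_0)$. It is the restriction to $\HH_n$ of an adelic cusp form, whose irreducible constituents $\pi$ have the following two properties. For the local components, including those at ramified primes, see \cite{Ya20} for odd $n$ and \cite{Ta26} for even $n$.
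\begin{enumerate}
\item[(i)] At each prime, $\pi_p$ is a constituent of a representation unitarily induced from a unitary character of the Siegel parabolic subgroup.
\item[(ii)] If $\Pi$ is the base change of $f_0$ to $K$, then for Hecke characters $\xi$ of $K$,
\[
L^\Sigma(s,\pi\times\xi)=\prod_{j=1}^nL^\Sigma\bigl(s+\tfrac{n+1}2-j,\Pi\otimes\xi\bigr).
\]
\end{enumerate}

\begin{proposition}\label{prop:ikeda}
The form $I$ is orthogonal to $\Theta^a_{3n-1}$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:doubling} to $V_1$ with $\kappa=3n-1$, $(k,l)=(k_0-a,k_0)$, and any $W$. Then $s_0=(n-1)/2$. Let $\eta$ be a character of $[\U(1)]$ that is trivial at infinity, and consider $\pi\otimes(\eta\circ\det)$. By (i), its exponents at each prime are at most $(n-1)/2$ in absolute value. At infinity it is a discrete series. So all $Z_p(s)$ are holomorphic at $s_0$, by \eqref{eq:conv}.

By (ii), the numerator in \eqref{eq:doubling} at $s_0$ is
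\[
\prod_{j=0}^{n-1}L^\Sigma(\tfrac12+j,\Pi\otimes\xi),\qquad\xi(z)=\eta(z/\bar z)\chi(z)^{-1}.
\]
Each factor is finite, since $\Pi$ is cuspidal. The restriction of $\xi$ to $\AA^\times$ is $\epsilon^{n-1}$, the inverse of the central character of $f_0$. Hence $L(s,\Pi\otimes\xi)$ is self-dual. By the theorem of Tunnell and Saito \cite{Tu,Sa}, its local root number at $p$ is $(\xi_p\epsilon_p)(-1)$ if $\xi_p^{-1}$ is a quotient of the restriction to $K_p^\times$ of the local component of $f_0$. Otherwise it is $-(\xi_p\epsilon_p)(-1)$. The first case holds at all primes, because the local components are principal series. The second holds at infinity, because $\xi_\infty(z)=(z/|z|)^{a}$ and $a$ is less than the weight $2n+a$. So the global root number is $-1$, and the factor with $j=0$ vanishes.

Thus $T_{\phi,\phi}\varphi=0$ for all $\varphi\in\pi\otimes(\eta\circ\det)$. By \eqref{eq:T}, the number $\langle T_{\phi,\phi}\varphi,\varphi\rangle$ is the squared norm of the function $h\mapsto\langle\varphi,\theta(\omega(\cdot,h)\phi)\rangle$. Therefore $\varphi$ is orthogonal to $\theta(\omega(\cdot)\phi)$. By strong approximation for $\SU(V_1)$, the indicator function of $\U_1(\QQ)\U_1(\RR)\mathcal U$, for $\mathcal U$ compact open, is a finite linear combination of characters $\eta\circ\det$ as above. So the classical Petersson products vanish as well.
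\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The first assertion is Theorem \ref{thm:low}(1), since $d_1=2n$ and $b(V_1;\alpha,\beta)\le n$. For the second, Lemma \ref{lem:singular} reduces us to finding a cusp form of weight $\kappa+a$ outside $\Theta^a_\kappa$.

The space $\Theta^0_1$ is stable under $\U_1(\QQ)$ and contains a series with nonzero constant term. It therefore does not vanish identically on $\HH_n$ or on any rational boundary component. Rational orbits are dense in each of these, so it has no common zero. By compactness of the Satake compactification at full level, finitely many $\theta_i\in\Theta^0_1$ have no common zero. Fix a neat congruence subgroup $\Gamma$ of the full modular group that fixes them. They generate the ample line bundle of weight one forms on the Satake compactification of level $\Gamma$. Serre vanishing then gives $S_j(\Gamma)=\sum_i\theta_iS_{j-1}(\Gamma)$ for all large $j$, where $S_j$ denotes the scalar-valued cusp forms of weight $j$.

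Take $a$ large and such that $I$ exists, and suppose that $S_{\kappa+a}(\Gamma)\subset\Theta^a_\kappa$. Orthogonal sums show that $\Theta^0_1\cdot\Theta^a_j\subset\Theta^a_{j+1}$. After $3n-1-\kappa$ steps we get $I\in S_{3n-1+a}(\Gamma)\subset\Theta^a_{3n-1}$. This contradicts Proposition \ref{prop:ikeda}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Modularity}

\begin{proof}[Proof of Proposition \ref{prop:forward}]
For $|t|=1$, the scalar $t\in\U_1(\RR)$ commutes with $\U_1(\RR)\times\U_2(\RR)$. It acts on $\HH$ by $(x,y)\mapsto(tx,t^{-1}y)$, with constant automorphy factors. So
\[
f'(\tau)=\int_{|t|=1}t^{|\beta|-|\alpha|}f(\tau_1,tx,t^{-1}y,\tau_2)\,dt\qquad(\text{Haar measure of mass one})
\]
is holomorphic, of moderate growth, and fixed by $\Gamma_1\times\Gamma_2$. Its Taylor terms are those of $f$ of bidegree $(|\alpha|+j,|\beta|+j)$, $j\in\ZZ$. By hypothesis, it has no terms of degree less than $|\alpha|+|\beta|$.

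Let $\gamma=(\gamma_1,\gamma_2)$ be real. We have $\dd(\gamma\tau)=\tp{\lambda_\gamma(\tau)}^{-1}\dd\tau\,\mu_\gamma(\tau)^{-1}$. So $\gamma$ acts on normal vectors by $x\mapsto\tp{\lambda_{\gamma_1}^{-1}}x\mu_{\gamma_2}^{-1}$ and $y\mapsto\tp{\lambda_{\gamma_2}^{-1}}y\mu_{\gamma_1}^{-1}$. Comparing terms of lowest degree gives
\[
\dd^{\alpha,\beta}(f'\|\gamma)=(\dd^{\alpha,\beta}f)\|\gamma .
\]
This proves the transformation law. Cauchy's estimates for $f'\|\gamma$ near $0$ show that the lift of $\dd^{\alpha,\beta}f$ to the group has moderate growth, and that it is bounded if $\tilde f$ is. Bounded forms are cuspidal when $\kappa\ge d_i$, by \S\ref{ss:forms}. Finally, a function that lies in a fixed finite-dimensional space in each variable separately lies in the tensor product of these spaces.
\end{proof}

\subsection{Prescribing a leading term}
Both converse theorems start from the following computation in the Fock model. Let $(\alpha,\beta)$ be allowed, with $\ell(\alpha)+\ell(\beta)\le\kappa$, and put $r=|\alpha|+|\beta|$.

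\begin{lemma}\label{lem:taylor}
Let $w^*\in E^0_{\beta,\alpha}$. Let $\vartheta_i$ be a continuous functional on the space $\Sch_\infty$ of $V_i$. Suppose that
\[
\vartheta_1(P_{w'}e_{\tau_1})=\langle w',w^*\rangle\,g_1(\tau_1)\quad(w'\in E_{\alpha,\beta}),\qquad \vartheta_2(P_{w^*}e_{\tau_2})=g_2(\tau_2).
\]
Suppose also that $\vartheta_1(P_{w'}e_{\tau_1})=0$ for $w'\in E_{\alpha',\beta'}$, for all other pairs with $|\alpha'|+|\beta'|\le r$. Then $f(\tau)=(\vartheta_1\otimes\vartheta_2)(e_\tau)$ has leading term $c\,g_1\otimes g_2$ with $c\ne0$.
\end{lemma}

\begin{proof}
We have $e_\tau=e_{\tau_1}(u_1,v_1)\,e_{\tau_2}(u_2,v_2)\exp\tr(\tp{u_1}xv_2+\tp{u_2}yv_1)$. By Cauchy's formula, the $(\alpha',\beta')$-component of the last factor is a nonzero multiple of $\sum_jP_{w_j}(u_1,v_1)\otimes P_{w_j^*}(u_2,v_2)$. Here $(w_j)$ and $(w_j^*)$ are dual bases of $E_{\alpha',\beta'}$ and $E_{\beta',\alpha'}$. Thus $\dd^{\alpha',\beta'}f$ is a nonzero multiple of
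\[
\sum_j\vartheta_1(P_{w_j}e_{\tau_1})\otimes\vartheta_2(P_{w_j^*}e_{\tau_2}).
\]
The lemma follows, since $\sum_j\langle w_j,w^*\rangle w_j^*=w^*$ for the pair $(\alpha,\beta)$.
\end{proof}

\begin{proposition}\label{prop:thetalead}
Every element of $\Theta_W^{\alpha,\beta}(V_1)\otimes\Theta_W^{\beta,\alpha}(V_2)$ is the leading term of an element of $\Theta_W^{\emptyset,\emptyset}(V)$.
\end{proposition}

\begin{proof}
By linearity, it suffices to treat $g_1=\vartheta(P_we_{\tau_1})$ and $g_2=\vartheta_2(P_{w^*}e_{\tau_2})$, where $\vartheta,\vartheta_2$ are theta functionals and $w,w^*$ are traceless. Consider the endomorphism of the direct sum in \eqref{eq:once} that is $w'\mapsto\langle w',w^*\rangle w$ on $E_{\alpha,\beta}$ and zero on the other summands. By \eqref{eq:once} and Burnside's theorem, it lies in the linear span of the image of $\U(\kappa)$. Since $\U(W)(\QQ)$ is dense in $\U(\kappa)$, it is a finite sum $\sum c_hh$ with $h\in\U(W)(\QQ)$. Put $\vartheta_1=\sum c_h\,\vartheta\circ\omega(h)$. This is a theta functional, because $\theta$ is invariant under $\U(W)(\QQ)$. Then $\vartheta_1\otimes\vartheta_2$ is a theta functional for $V$, and Lemma \ref{lem:taylor} applies.
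\end{proof}

\subsection{Weights in the discrete series}
Assume $\kappa\ge d=d_1+d_2$. Put $G=\U(\RR)$, $H=\U_1(\RR)\times\U_2(\RR)$, and $\Gamma_H=\Gamma_1\times\Gamma_2$. We first solve the problem on $\Gamma_H\backslash\HH$, and then approximate the solution by cusp forms.

\begin{lemma}\label{lem:L2}
Let $g_1\in S^{\alpha,\beta}(\Gamma_1)$ and $g_2\in S^{\beta,\alpha}(\Gamma_2)$. There is a holomorphic function $f$ on $\HH$, fixed by $\Gamma_H$ in weight $(k,l)$, with leading term $g_1\otimes g_2$ and with $\tilde f\in L^2(\Gamma_H\backslash G)$.
\end{lemma}

\begin{proof}
We may assume $g_i\ne0$. Take a unit vector $w\in E^0_{\alpha,\beta}$, and let $w^*\in E^0_{\beta,\alpha}$ be the inner product with $w$. Let $\pi_1$ and $\pi_2$ be the closed subrepresentations of the Fock spaces of $V_1$ and $V_2$ generated by the components of $P_w$ and $P_{w^*}$. They are the same discrete series as those generated by $\tilde g_1$ and $\tilde g_2$. Let $A_i$ be the orthogonal projection onto $\pi_i$, followed by the intertwining map to $L^2(\Gamma_i\backslash\U_i(\RR))$ that sends $P_w$, respectively $P_{w^*}$, to $\tilde g_i$.

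By Sobolev's lemma, $\vartheta_i(\phi)=(A_i\phi)(1)$ is continuous on $\Sch_\infty$. By \eqref{eq:fock}, $\vartheta_1(P_we_{\tau_1})=g_1(\tau_1)$ and $\vartheta_2(P_{w^*}e_{\tau_2})=g_2(\tau_2)$. Let $w'$ be orthogonal to $w$ in the sum \eqref{eq:once}. By \eqref{eq:once} and Schur orthogonality for $\U(\kappa)$, the components of $P_{w'}e_{\tau_1}$ are orthogonal to $\pi_1$. So Lemma \ref{lem:taylor} applies, and $f(\tau)=(\vartheta_1\otimes\vartheta_2)(e_\tau)$ has the required leading term up to a nonzero constant.

Put $A=A_1\otimes A_2$. By \eqref{eq:fock}, $\tilde f(\gamma'\gamma)=(A\,\omega(\gamma)1)(\gamma')$ for $\gamma'\in H$ and $\gamma\in G$. In particular $f$ is fixed by $\Gamma_H$. Let $\zeta$ be a unit vector in $\pi_1\otimes\pi_2$. Schur orthogonality on $H$ gives
\[
\int_{\Gamma_H\backslash G}|\tilde f|^2=\int_{H\backslash G}\|A\,\omega(\gamma)1\|^2\,d\gamma=\mathrm{const}\cdot\int_G|\langle\omega(\gamma)1,\zeta\rangle|^2\,d\gamma .
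\]
This is finite, because the vector $1$ generates the discrete series $\pi^{\emptyset,\emptyset}$ of $G$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is a constant $C$ with the following property. Let $\Gamma\subset\U(\QQ)$ be any congruence subgroup, and let $F$ be a smooth compactly supported section of weight $(k,l)$ on $\Gamma\backslash\HH$. Then $\|F-\pr F\|\le C\|\bar\partial F\|$, where $\pr$ is the orthogonal projection onto $S^{\emptyset,\emptyset}(\Gamma)$.
\end{lemma}

\begin{proof}
Passing to a normal subgroup of finite index, we may assume that $\Gamma$ is torsion-free. Recall that square-integrable holomorphic sections are cusp forms.

Let $\kappa>d$. Our line bundle is the canonical bundle tensored with a bundle whose curvature is $\kappa-d$ times a fixed invariant K\"ahler form. The $L^2$ existence theorem on complete K\"ahler manifolds \cite{De} gives $F'$ with $\bar\partial F'=\bar\partial F$ and $\|F'\|\le C\|\bar\partial F\|$, where $C$ depends only on the curvature. Since $F-F'$ is a cusp form, this case is proved.

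Let $\kappa=d$. Let $\pi$ be an irreducible representation in the spectral decomposition of $L^2(\Gamma\backslash G)$, and let $\zeta\in\pi$ be a unit vector of weight $(k,l)$ under the maximal compact subgroup. Let $\mathfrak p^-$ be the space of Cauchy--Riemann operators, with an orthonormal basis $(X_i)$. The operator $\bar\partial^*\bar\partial$ acts on $\zeta$ by the scalar $t(\pi)=\sum\|X_i\zeta\|^2$. This is an affine function of the Casimir eigenvalue, and it vanishes if $\pi$ has the infinitesimal character $\nu_0$ of $\pi^{\emptyset,\emptyset}$. It suffices to bound the nonzero values of $t(\pi)$ from below, independently of $\Gamma$.

For $z$ in the center of the enveloping algebra, the Poincar\'e--Birkhoff--Witt theorem gives $z\zeta=\nu_0(z)\zeta+\sum D_iX_i\zeta$, with $D_i$ independent of $\pi$. If $t(\pi)\le1$, the norms $\|D_i^*\zeta\|$ are uniformly bounded by elliptic regularity. So $z$ acts on $\pi$ by $\nu_0(z)+O(t(\pi)^{1/2})$. It remains to show that $\nu_0$ is isolated among the infinitesimal characters $\nu$ that occur, for all $\Gamma$.

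We use weak base change in the following form \cite{Mok,Shin24,HD}. The infinitesimal character of a discrete automorphic representation of a unitary group is that of a conjugate self-dual isobaric sum of unitary discrete automorphic representations of general linear groups over $K$. Apply this to the unitary factors of Levi subgroups, and use Langlands' spectral decomposition and \cite{MW}. We find that $\nu$ is a union of strings
\[
\sigma+\tfrac{e-1}2,\ \sigma+\tfrac{e-3}2,\ \dots,\ \sigma-\tfrac{e-1}2 .
\]
Here $z^\sigma\bar z^{\sigma'}$, with $\sigma-\sigma'\in\ZZ$, occurs in the archimedean parameter of a unitary cuspidal representation of some $\GL_j(\AA_K)$ with $j\le d$. The family of triples $(\sigma,\sigma',e)$ is stable under $(\sigma,\sigma')\mapsto(-\sigma',-\sigma)$. The bound of Luo, Rudnick, and Sarnak, as extended in \cite{MS}, gives $|\re(\sigma+\sigma')|\le1-2/(d^2+1)$.

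If $\sigma+\sigma'\ne0$, then it is the difference of two distinct entries of $\nu$. The entries of $\nu_0$ differ by nonzero integers, so this is impossible for $\nu$ in a fixed neighborhood of $\nu_0$. In that neighborhood we therefore have $\sigma=-\sigma'\in\frac12\ZZ$ for every string. Hence $\nu_0$ is isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Leading terms of cusp forms are cuspidal by Proposition \ref{prop:forward}. For the converse, let $f$ be as in Lemma \ref{lem:L2}. We claim that there are cusp forms $f_N$ of level $\Gamma[N]$ with $f_N\to f$ locally uniformly.

By completeness, there are compactly supported cutoffs $\psi_j$ on $\Gamma_H\backslash\HH$ with $|\dd\psi_j|\le1/j$, equal to $1$ on compact sets that exhaust the space. Only finitely many elements of $\Gamma[M]$ move a given compact subset of $\HH$ to meet itself. For large $N$, those lying in $\Gamma[N]$ preserve $V_1$ and $V_2$, since their off-diagonal blocks are divisible by $N$. They then lie in $\Gamma_H$. So for $N$ large in terms of $j$, we may regard $\psi_jf$ as a section on $\Gamma[N]\backslash\HH$, with the same norms. Lemma \ref{lem:gap} gives
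\[
\|\psi_jf-\pr(\psi_jf)\|\le C\|f\|/j .
\]
Let $j$ tend to infinity slowly with $N$, and put $f_N=\pr(\psi_jf)$. Then $f_N\to f$ locally in $L^2$, and the claim follows.

Let $J$ be the space of Taylor expansions in $(x,y)$, truncated after degree $r$, of all scalar-valued cusp forms fixed by $\Gamma_H$. Filter $J$ by order of vanishing. By Proposition \ref{prop:forward}, the associated graded space embeds in
\[
\bigoplus_{|\alpha'|+|\beta'|\le r}S^{\alpha',\beta'}(\Gamma_1)\otimes S^{\beta',\alpha'}(\Gamma_2),
\]
the sum being over allowed pairs. So $J$ is finite-dimensional, and hence closed under pointwise limits. By the claim, it contains the truncations of the functions given by Lemma \ref{lem:L2} for all these pairs. Their leading terms span the displayed sum, so these truncations span $J$. Choose a basis among them. For all large $N$, the truncations of the corresponding forms $f_N$ are also a basis. Thus every element of $J$ comes from level $\Gamma[N]$, which proves the theorem.
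\end{proof}

\subsection{Cusp forms as theta series}
We return to a single space $V$. To use \eqref{eq:doubling} for a prescribed $W$, we must control $Z_p$ at the bad primes. We do so by twisting with a highly ramified character, which does not change the classical form. Write $K_p^1$ for the norm one group of $K_p=K\otimes\QQ_p$.

\begin{lemma}\label{lem:local}
Let $\kappa>d$ and let $p$ be a prime. There are arbitrarily small compact open neighborhoods $\Omega$ of $1$ in $\U(\QQ_p)$ with the following property. For every sufficiently ramified character $\eta$ of $K_p^1$, the function $1_\Omega(\gamma)\eta(\det\gamma)$ is a finite sum of coefficients $\langle\omega(\gamma)\phi',\phi\rangle$ with $\phi,\phi'\in\Sch_p$.
\end{lemma}

\begin{proof}
Let $\mathfrak u$ be the Lie algebra of $\U(\QQ_p)$, with the pairing $\tr(XY)$. The Cayley transform $\mathsf C(X)=(1+X)(1-X)^{-1}$ has dense open image in $\U(\QQ_p)$. Fix $\delta\in K^\times$ with $\bar\delta=-\delta$, and define $Q:\Hom(V_p,W_p)\to\mathfrak u$ by $Q(z)=\delta z^*z$. The Schr\"odinger model of the doubled group \cite{HKS} gives
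\begin{equation}\label{eq:wigner}
\langle\omega(\mathsf C(X))\phi',\phi\rangle=c(X)\int_{\Hom(V_p,W_p)}\Phi(z)\,\psi(\tr XQ(z))\,dz .
\end{equation}
Here $\psi$ is a nontrivial additive character, and $c(X)$ is independent of $\phi,\phi'$ and is a nonzero constant near $0$. The map $\phi'\otimes\bar\phi\mapsto\Phi$ is an isomorphism from $\Sch_p\otimes\overline{\Sch}_p$ onto the Schwartz space of $\Hom(V_p,W_p)$.

Since $\kappa>d$, every nondegenerate Hermitian space of dimension $d$ embeds in $W_p$. So $Q$ is a surjective submersion over the set $\mathfrak u^\times$ of invertible elements of $\mathfrak u$. Integration along its fibers therefore produces every function in $C_c^\infty(\mathfrak u^\times)$. Hence the integral in \eqref{eq:wigner} can be any Schwartz function of $X$ whose Fourier transform vanishes at all singular elements. We take $\Omega=\mathsf C(L)$ for a small lattice $L\subset\mathfrak u$. By continuity of coefficients, it suffices to prove that
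\begin{equation}\label{eq:osc}
\int_L\eta(\det\mathsf C(X))\,\psi(-\tr XT)\,dX=0\qquad\text{for all singular }T\in\mathfrak u.
\end{equation}

The scalar $\delta^{-1}\in\mathfrak u$ is not a multiple of a singular $T$. So there is $Y\in\mathfrak u$ with $\tr(YT)=0$ and $\tr Y=\delta$. The singular lines form a compact subset of $\mathbb P(\mathfrak u)$, so $Y$ can be chosen in a lattice $B$ independent of $T$. Take $L=p^jB$ with $j$ large. For $X\in L$,
\[
\log\det\mathsf C(X)=2\tr(X+X^3/3+X^5/5+\cdots).
\]
For $t\in p^j\ZZ_p$ we thus have $\det\mathsf C(X+tY)=\det\mathsf C(X)\exp(2\delta q(t))$, where $q(0)=0$ and
\[
|q(t)-q(t')-(t-t')|<|t-t'|\qquad(t\ne t').
\]
So $q$ is an isometry of $p^j\ZZ_p$ onto itself, and it preserves Haar measure. Suppose that $\eta$ is nontrivial on $\exp(2\delta p^j\ZZ_p)$. The integrand of \eqref{eq:osc} then has average zero on each segment $X+p^j\ZZ_pY$, since its second factor is constant there. This proves \eqref{eq:osc}.
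\end{proof}

\begin{lemma}\label{lem:Lvalue}
Let $\kappa\ge d+b(V;\alpha,\beta)$, and let $\pi$ be cuspidal with $\pi_\infty=\pi^{\alpha,\beta}$. Let $\Sigma$ be large enough in terms of $\pi$. Then $L^\Sigma(s,\pi\times\xi)$ has no zero at $s=s_0+\frac12$, for any unitary Hecke character $\xi$ of $K$ that is unramified outside $\Sigma$.
\end{lemma}

\begin{proof}
The representation $\pi$ occurs in the restriction of a cohomological cuspidal representation of the similitude group. By \cite[Theorem A.1]{Shin14}, it has a weak base change to $\GL_d(\AA_K)$ with the same infinitesimal character. This base change is an isobaric sum of conjugate self-dual discrete representations. By \cite{MW}, there are then unitary cuspidal representations $\Pi_i$ and integers $e_i\ge1$ with
\[
L^\Sigma(s,\pi\times\xi)=\prod_i\prod_{j=1}^{e_i}L^\Sigma\bigl(s+\tfrac{e_i+1}2-j,\Pi_i\otimes\xi\bigr).
\]
The $i$-th summand contributes a string of length $e_i$ to \eqref{eq:inf}. So $e_i\le b(V;\alpha,\beta)\le\kappa-d$. At $s=s_0+\frac12$, every argument on the right is at least $(\kappa-d+2-e_i)/2\ge1$. Cuspidal $L$-functions have no zeros in $\re s\ge1$, by \cite{JS}.
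\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Let $g\in S^{\alpha,\beta}(V)$. Extend $\tilde g$ to a cusp form on $\U(\AA)$ and decompose it. We may thus assume that $\tilde g$ is the restriction to $\U(\RR)$ of a vector-valued form whose components lie in one cuspidal representation $\pi$, with $\pi_\infty=\pi^{\alpha,\beta}$. Fix a nonzero linear form $\mathsf p$ on the weight space, and let $\varphi_0\in\pi$ be the corresponding component.

Choose $\Sigma$ as in Lemma \ref{lem:Lvalue}, and so that $\varphi_0$ and all other data are unramified outside it. For each prime $p\in\Sigma$, take $\Omega_p$ as in Lemma \ref{lem:local}, so small that it fixes $\varphi_0$. There is a character $\eta$ of $[\U(1)]$ that is trivial at infinity, unramified outside $\Sigma$, and as ramified as we like at each prime of $\Sigma$. Indeed, the maximal compact subgroup of $\U(1)(\AA)$ is open and meets $\U(1)(\QQ)$ in the finite group $\mu_K$ of roots of unity. The $|\mu_K|$-th power of any of its characters therefore extends to $[\U(1)]$. Put $\varphi=\varphi_0\cdot(\eta\circ\det)$. Its restriction to $\U(\RR)$ is still $\mathsf p\circ\tilde g$.

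We apply \eqref{eq:doubling} to $\varphi$, extending it linearly to a finite sum $T$ of operators $T_{\phi,\phi'}$. Outside $\Sigma$ we take the unramified vectors. At a prime $p\in\Sigma$ we take the sum given by Lemma \ref{lem:local} for $\eta_p$. Then $Z_p(s)$ is entire, and $Z_p(s_0)\varphi=\mathrm{vol}(\Omega_p)\varphi$.

At infinity we take $\phi_\infty=\phi'_\infty=\mathsf p\circ P_w$ with $0\ne w\in E^0_{\alpha,\beta}$. This vector generates a copy of $\pi_\infty$, in which it corresponds to the archimedean component of $\varphi$. By \eqref{eq:conv}, the integral $Z_\infty(s)$ converges near $s_0$. By Schur orthogonality, $Z_\infty(s_0)\varphi$ is a positive multiple of $\varphi$. Lemma \ref{lem:Lvalue} now shows that
\[
T\varphi=c'\varphi,\qquad c'\ne0 .
\]

On the other hand, $[\U(W)]$ is compact. As $h$ runs over a compact set, the vectors $\omega(h)\phi$ stay in a finite-dimensional space spanned by vectors $(\mathsf p\circ P_{w'})\otimes\phi_{\mathrm{fin}}$ with $w'\in E^0_{\alpha,\beta}$. By \eqref{eq:T} and \eqref{eq:fock}, the restriction of $T\varphi$ to $\U(\RR)$ is therefore $\mathsf p\circ\tilde g'$ for some $g'\in\Theta_W^{\alpha,\beta}(V)$. So $\mathsf p\circ(\tilde g'-c'\tilde g)=0$. Since the weight is irreducible, $c'g=g'$.
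\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Fix any positive definite $W$ of dimension $\kappa$. Theorem \ref{thm:basis} gives $S^{\alpha,\beta}(V_1)\subset\Theta_W^{\alpha,\beta}(V_1)$. Since $\ell(\alpha)+\ell(\beta)\le d_1<\kappa$, the space $\Theta_W^{\beta,\alpha}(V_2)$ is nonzero. Part (1) follows from Proposition \ref{prop:thetalead}, with $g_2$ any nonzero element of this space.

For part (2), it suffices to show that $S^{\beta,\alpha}(V_2)\subset\Theta_W^{\beta,\alpha}(V_2)$ for the same $W$. If $V_2$ is indefinite, this is Theorem \ref{thm:basis} again. If $V_2$ is definite, then $\Theta_W^{\beta,\alpha}(V_2)$ is a nonzero subspace of the irreducible weight space. It is stable under the dense subgroup $\U_2(\QQ)$ of $\U_2(\RR)$, so it is the whole space.
\end{proof}

\end{document}
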